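\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Sharp stability of the $L^p$-Santal\'o inequality}
\author{Claude}
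\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrantonis showed that the $L^p$-Mahler volume of a convex body, minimized over translations, is at most that of the ball. We prove that the deficit in this inequality controls the square of the symmetric difference distance to ellipsoids. The estimate holds for all measurable sets of finite positive measure, with a constant independent of $p\in(0,\infty]$. In particular, ellipsoids are the only maximizers. For convex bodies we also find the optimal estimate in the Banach--Mazur distance, jointly in the distance and in $p$. The optimal stability exponent is $2/(n+3)$ for every finite $p$. For the classical Santal\'o inequality it is $2/(n+1)$ when $n\geq4$.
\end{abstract}

\section{Introduction}

This article determines the order of stability of the Santal\'o inequality for the $L^p$-polar body of Berndtsson--Mastrantonis--Rubinstein \cite{BMR}. Let $n\geq2$ and let $B=B_2^n$ be the Euclidean unit ball. For $p\in(0,\infty)$ and a measurable set $E\subset\R^n$ with $0<|E|<\infty$, the \textit{$L^p$-support function} and the \textit{$L^p$-Mahler volume} are
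\[
h_{p,E}(y)\defeq\frac1p\log\int_Ee^{p\ip xy}\frac{\dif x}{|E|},
\qquad
\M_p(E)\defeq|E|\int_{\R^n}e^{-h_{p,E}(y)}\dif y.
\]
For $p=\infty$ one takes $h_{\infty,E}(y)$ to be the essential supremum of $\ip\cdot y$ on $E$. If $K$ is a convex body, then $\M_p(K)=n!|K||K^{\circ,p}|$, where $K^{\circ,p}$ is the \textit{$L^p$-polar} of $K$, and $K^{\circ,\infty}=K^\circ$ is the usual polar \cite[Theorem 1.2]{BMR}. The following extension of Santal\'o's inequality was obtained in \cite[Theorem 1.6]{BMR} for symmetric bodies, and by Mastrantonis in general.

\begin{theorem}{\upshape\cite[Theorem 1.2]{M}}\label{OldThm}
Every convex body $K\subset\R^n$ satisfies $\inf_{x}\M_p(K-x)\leq\M_p(B)$ for all $p\in(0,\infty]$.
\end{theorem}

The equality case for finite $p$ was left open in \cite{M}. Define the \textit{deficit} and the \textit{affine asymmetry} of $E$ by
\[
D_p(E)\defeq1-\inf_{x\in\R^n}\frac{\M_p(E-x)}{\M_p(B)},
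\qquad
A(E)\defeq\inf\Big\{\frac{|E\triangle\El|}{|E|}:\ \El\text{ an ellipsoid},\ |\El|=|E|\Big\}.
\]
Both are affine invariants, and Theorem \ref{OldThm} says that $D_p\geq0$ on convex bodies. Our first result adds a sharp remainder term and drops convexity.

\begin{theorem}\label{MainA}
There is $c_n>0$, depending only on $n$, such that for all $p\in(0,\infty]$ and all measurable $E\subset\R^n$ with $0<|E|<\infty$,
\[
\inf_{x\in\R^n}\M_p(E-x)\leq\big(1-c_nA(E)^2\big)\M_p(B).
\]
In particular, $D_p(E)=0$ if and only if $E$ is an ellipsoid up to a null set.
\end{theorem}

For a convex body one can ask for uniform closeness to an ellipsoid. Let
\[
d(K)\defeq\inf\{t\geq0:\ \El\subset K-x\subset(1+t)\El\text{ for some }x\in\R^n\text{ and some ellipsoid }\El=-\El\}.
\]
This is comparable to the logarithmic Banach--Mazur distance between $K$ and $B$, and $d(K)\leq n-1$ by John's theorem. For $t>0$ and $p<\infty$ set
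\[
\omega_\infty(t)\defeq
\begin{cases}
t^2,&n=2,\\
t^2/\log(e+1/t),&n=3,\\
t^{\frac{n+1}2},&n\geq4,
\end{cases}
\qquad\quad
\omega_p(t)\defeq\min\big\{(1+p)\,t^{\frac{n+3}2},\ \omega_\infty(t)\big\},
\]
and let these functions vanish at $t=0$.

\begin{theorem}\label{MainB}
There is $c_n>0$, depending only on $n$, such that for all $p\in(0,\infty]$ and all convex bodies $K\subset\R^n$,
\[
\inf_{x\in\R^n}\M_p(K-x)\leq\big(1-c_n\,\omega_p(d(K))\big)\M_p(B).
\]
\end{theorem}

Thus $d(K)\leq C_nD_p(K)^{2/(n+3)}$ for every $p$, and $d(K)\leq C_nD_\infty(K)^{2/(n+1)}$ for $n\geq4$. Apart from the value of $c_n$, which we do not compute, both theorems are optimal for every $p$.

\begin{proposition}\label{SharpProp}
There are $t_n,C_n>0$ such that for all $p\in(0,\infty]$ and $t\in(0,t_n)$ there exist symmetric convex bodies $K,K'\subset\R^n$ with $A(K),d(K')\in[t/C_n,C_nt]$ and
\[
D_p(K)\leq C_nt^2,\qquad D_p(K')\leq C_n\omega_p(t).
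\]
\end{proposition}

We know of no earlier stability estimate for finite $p$. For $p=\infty$, the equality case is due to Petty \cite{petty}, and the first stability estimate for $n\geq3$ to B\"or\"oczky \cite{boroczky}. Ball--B\"or\"oczky bounded $d(K)$ by $D_\infty(K)^{1/(3(n+1))}$ up to a logarithmic factor, and observed that no exponent larger than $2/(n+1)$ is possible \cite[Theorem 2.2]{BB}. In the plane, Ivaki obtained the exponent $1/2$ for symmetric bodies and $1/4$ in general \cite{ivaki}.

The closest result to ours is the recent theorem of B\"or\"oczky--Patsalos--Saroglou \cite[Theorem 1.6]{BPS}. It is Theorem \ref{MainA} for $p=\infty$ and symmetric convex bodies, with an explicit constant, and its proof uses Yao--Yao partitions and the stability of the Pr\'ekopa--Leindler inequality. In terms of $d(K)$ it gives the exponent $1/(n+1)$ for symmetric bodies, hence $1/(2(n+1))$ for general ones by B\"or\"oczky's reduction \cite[Lemma 2.1]{BB}. So, already for the classical inequality, Theorem \ref{MainA} removes a symmetry assumption, and for $n\geq4$ Theorem \ref{MainB} attains the limiting exponent of Ball--B\"or\"oczky.

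Negative powers of the Laplace transform also appear in a functional inequality of Nakamura--Tsuji \cite{NT}, extended to non-even functions by Cordero-Erausquin--Fradelizi--Langharst \cite{CFL}. The optimal constant there is attained by Gaussians, whereas here only indicator functions compete.

Lastly, the case $p=1$ concerns the tube domain $T_K\defeq\R^n+\sqrt{-1}\inter K$. Its Bergman kernel on the diagonal at $\sqrt{-1}x$ equals $\M_1(K-x)/((4\pi)^n|K|^2)$, see \cite[\S1]{M}. Our theorems therefore sharpen the bound of \cite{M} as follows.

\begin{corollary}
Let $K\subset\R^n$ be a convex body and let $s_1(K)$ minimize $x\mapsto\M_1(K-x)$. Every holomorphic $f\in L^2(T_K)$ satisfies
\[
|f(\sqrt{-1}s_1(K))|^2\leq\Big(1-c_n\max\big\{A(K)^2,d(K)^{\frac{n+3}2}\big\}\Big)\frac{\M_1(B)}{(4\pi)^n|K|^2}\|f\|^2_{L^2(T_K)}.
\]
\end{corollary}

\bigskip
\noindent\textbf{Organization}
In \S\ref{outline} we describe the argument and state the proposition and three lemmas on which it rests. Preliminaries on normalized bodies and on the Laplace transform of the ball are in \S\ref{normalSection} and \S\ref{ballSection}. The main step, a decomposition of the radial function, is in \S\ref{decompSection}. The estimate near the ball is proved for large $p$ in \S\ref{largeSection} and for the remaining $p$ in \S\ref{boundedSection}. Continuous Steiner symmetrization is treated in \S\ref{steinerSection} and non-convex sets in \S\ref{convexSection}. Proposition \ref{SharpProp} is proved in \S\ref{exampleSection}, and Theorems \ref{MainA} and \ref{MainB} in \S\ref{finishSection}.

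\section{Stability}

\subsection{Outline of the proofs of Theorems \ref{MainA} and \ref{MainB}}\label{outline}

The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line. The same applies to the constants implicit in $O(\cdot)$. Integrals over $S\defeq\partial B$ are taken with respect to the uniform probability measure, and $\|\cdot\|$ is the norm of $L^2(S)$. We write $\Pi$ for the orthogonal projection onto spherical harmonics of degree at most $2$.

\begin{definition}
A convex body $K$ is normalized if $|K|=|B|$, its barycenter $b(K)$ is the origin, and its covariance matrix $\Cov(K)$ is a multiple of the identity. We then write its radial function as $\rho=1+u$ and set $\delta=\delta(K)\defeq\max_S|u|$.
\end{definition}

For an arbitrary convex body $K$, a dilate of $\Cov(K)^{-1/2}(K-b(K))$ is normalized, and we define $\delta(K)$ through this affine image. Then $\delta$ is continuous in the Hausdorff metric and vanishes exactly on ellipsoids.

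\begin{lemma}\label{NormalLemma}
Let $K$ be normalized with $\delta\leq1/3$. Then:
\begin{itemize}
\item[(i)] $\|\Pi u\|\leq C\|u\|^2$, and $\int_Su=-\frac{n-1}2\|u\|^2+O(\delta\|u\|^2)$;
\item[(ii)] $u$ is $C\sqrt\delta$-Lipschitz;
\item[(iii)] $c\delta\leq d(K)\leq3\delta$, and $c\int_S|u|\leq A(K)\leq C\int_S|u|$.
\end{itemize}
\end{lemma}

The heart of the paper is the following estimate near the ball.

\begin{proposition}\label{LocalProp}
There is $\delta_n\in(0,1/3]$ with the following property. If $p\in(0,\infty)$ and $K$ is normalized with $0<\delta\leq\delta_n$, then there is a Lipschitz function $g:S\to\R$ such that
\[
1-\frac{\M_p(K)}{\M_p(B)}\geq c\Big(\|u\|^2+\|\nabla g\|^2+\min\{1+p,1/\delta\}\,\|u-g\|^2\Big).
\]
\end{proposition}

The model is Fuglede's estimate for the perimeter of nearly spherical sets \cite{fuglede}, where the three cases in $\omega_\infty$ already occur. For bounded $p$, a second order Taylor expansion suffices. That expansion is not valid when $p\delta$ is large. For large $p$ we instead bound $h_{p,K}$ from below by Jensen's inequality, and show that the loss in Jensen's inequality dominates the Dirichlet energy of a function $g$ close to $u$.

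To reach bodies far from ellipsoids, we deform them monotonically until Proposition \ref{LocalProp} applies. This way of passing from local to global stability was used by Christ \cite{christ}. After a rotation taking a given direction to $e_n$, write a convex body as $K=K_1$, where
\begin{equation}\label{KtDef}
K_t\defeq\{(\xi,x_n):\ \xi\in\Omega,\ |x_n-t\,m(\xi)|\leq\ell(\xi)\},\qquad t\in[-1,1],
\end{equation}
and $\Omega\subset\R^{n-1}$ is the projection of $K$. The functions $\ell\pm tm$ are convex combinations of the concave functions $\ell\pm m$, and $m$ is bounded. So $K_t$ is a continuous path of convex bodies of equal volume, and $K_0$ is the Steiner symmetral of $K$.

\begin{lemma}\label{SteinerLemma}
For $p\in(0,\infty)$ and $t\in[-1,1]$, $D_p(K_t)\leq D_p(K)$.
\end{lemma}

The last lemma reduces Theorem \ref{MainA} to convex bodies.

\begin{lemma}\label{ConvexLemma}
Let $p\in(0,\infty)$ and let $E\subset\R^n$ be bounded and measurable with $|E|>0$. There is a convex body $K$ with $|K|=|E|$ such that
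\[
0\leq D_p(K)\leq D_p(E)\qquad\text{and}\qquad|E\triangle K|\leq24\sqrt{nD_p(E)}\,|E|.
\]
\end{lemma}

\subsection{Normalized bodies}\label{normalSection}

\begin{proof}[Proof of Lemma \ref{NormalLemma}]
(i) In polar coordinates, the normalization says that $\int_S(\rho^{n+k}-1)Y=0$ for every spherical harmonic $Y$ of degree $k\in\{0,1,2\}$. Expanding $(1+u)^{n+k}$ gives both assertions.

(ii) The function $\rho$ is Lipschitz. At a point $\theta$ of differentiability, the supporting hyperplane of $K$ at $\rho(\theta)\theta$ has distance $\rho^2/\sqrt{\rho^2+|\nabla\rho|^2}$ from the origin. This distance is at least $1-\delta$, so $|\nabla\rho|^2\leq\rho^4(1-\delta)^{-2}-\rho^2\leq C\delta$.

(iii) For the upper bounds, compare $K$ with balls centered at the origin. For the lower bounds we may assume that $A(K)$, respectively $d(K)$, is small. Let $\El=x+TB$, with $T$ positive definite, be an ellipsoid for which $\alpha\defeq|K\triangle\El|/|B|$ is small. Since $|\El\cap2B|\geq|B|/2$, the convex set $\El\cap2B$ contains a ball of radius $c$. Since $|\El|\leq2|B|$, convexity then forces $\El\subset CB$. Hence the volume, barycenter and covariance of $\El$ differ from those of $K$ by $O(\alpha)$. That is, $\det T=1+O(\alpha)$, $x=O(\alpha)$, and $T^2$ is within $O(\alpha)$ of a scalar matrix. Therefore $T=I+O(\alpha)$.

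It follows that $\int_S|u|\leq C|K\triangle B|\leq C\alpha$, which is the bound for $A(K)$. If $x+TB\subset K\subset x+(1+t)TB$ with $t$ small, then $\alpha\leq Ct$, and we get $\delta\leq Ct$.
\end{proof}

\subsection{The Laplace transform of the ball}\label{ballSection}

Write $z=s\theta$ with $s=|z|$ and $\theta\in S$, and let
\[
L_K(z)\defeq\int_Ke^{\ip xz}\frac{\dif x}{|K|},\qquad L(s)\defeq L_B(s\theta),\qquad\Lambda\defeq\log L.
\]
For $p\in(0,\infty)$, let $\nu_p$ be the probability measure on $\R^n$ with density proportional to $e^{-\Lambda(s)/p}$. If $|K|=|B|$, the substitution $z=py$ gives
\begin{equation}\label{ratio}
\frac{\M_p(K)}{\M_p(B)}=\int(1+q)^{-1/p}\dif\nu_p,\qquad q(z)\defeq\frac{L_K(z)}{L(s)}-1.
\end{equation}

The function $\Lambda$ is even and smooth, with $\Lambda(0)=0$, $\Lambda''>0$, and $0<\Lambda'(s)<1$ for $s>0$. Integrating only over the ball of radius $1/(1+s)$ internally tangent to $B$ at $\theta$ gives the first of the estimates
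\begin{equation}\label{Lbounds}
e^s\leq C(1+s)^nL(s),\qquad\lim_{s\to\infty}\frac{\Lambda(s)}s=1,\qquad c\min\{s,s^2\}\leq\Lambda(s)\leq C\min\{s,s^2\},
\end{equation}
and the other two follow. Put $\sigma_p\defeq\sqrt p+p$. By \eqref{Lbounds}, $c\min\{t,t^2\}\leq\Lambda(\sigma_pt)/p\leq C\max\{t,t^2\}$ for all $p,t>0$. Rescaling by $\sigma_p$, we obtain, for $k\geq0$,
\begin{equation}\label{moments}
\int s^ke^{\Lambda(s)/(2p)}\dif\nu_p\leq C_{n,k}\,\sigma_p^k,\qquad\nu_p(\{\sigma_p\leq s\leq2\sigma_p\})\geq c.
\end{equation}
Also $s\leq1+C\Lambda(s)$, so there is $c_1=c_1(n)>0$ such that
\begin{equation}\label{expdelta}
e^{\delta s}\leq Ce^{\Lambda(s)/(8p)}\qquad\text{whenever }(1+p)\delta\leq c_1.
\end{equation}

By the Funk--Hecke formula, a spherical harmonic $Y$ of degree $k$ satisfies
\[
\int_Se^{s\ip\zeta\theta}Y(\zeta)\dif\zeta=a_k(s)Y(\theta),\qquad a_k(s)\defeq\Gamma(\tfrac n2)(2/s)^{\frac n2-1}I_{k+\frac n2-1}(s),
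\]
where $I_\mu$ is the modified Bessel function. Likewise $L(s)=\Gamma(\frac n2+1)(2/s)^{n/2}I_{n/2}(s)$. For $s>0$, $I_\mu(s)$ is positive and strictly decreasing in $\mu\geq0$, and $(s^{-\mu}I_\mu)'=s^{-\mu}I_{\mu+1}$ \cite[\S10.29, \S10.37]{DLMF}. Together with Bessel's equation, this gives
\begin{equation}\label{bessel}
a_k>a_{k+1}>0,\qquad na_0'=sL,\qquad na_2=sL',\qquad L''+\frac{n+1}sL'=L.
\end{equation}
The next identity reflects the linear invariance of $\M_p$.

\begin{claim}\label{IdentityClaim}
For $p\in(0,\infty)$, $\int s^2\dif\nu_p=(1+\frac1p)\int(na_2/L)^2\dif\nu_p$.
\end{claim}
\begin{proof}
By \eqref{bessel}, $na_2/L=s\Lambda'$ and $(s^{n+1}\Lambda')'=s^{n+1}(1-\Lambda'^2)$. Integration by parts gives
\[
\int_0^\infty s^{n+1}(1-\Lambda'^2)e^{-\Lambda/p}\dif s=\frac1p\int_0^\infty s^{n+1}\Lambda'^2e^{-\Lambda/p}\dif s.\qedhere
\]
\end{proof}

Finally, if $K$ is normalized, then $\mathbf 1_K-\mathbf 1_B$ annihilates affine functions. With $G(t)\defeq e^t-1-t$, polar coordinates therefore give
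\begin{align}
q(s\theta)&=\frac n{L(s)}\int_S\int_1^{\rho(\zeta)}G(rs\ip\zeta\theta)\,r^{n-1}\dif r\dif\zeta,\label{qPoint}\\
\int_Sq(s\theta)\dif\theta&=\frac n{L(s)}\int_S\int_1^{\rho(\zeta)}\big(a_0(rs)-a_0(s)\big)r^{n-1}\dif r\dif\zeta.\label{qMean}
\end{align}

\subsection{A decomposition of the radial function}\label{decompSection}

Let $K$ be normalized with $\delta\leq1/3$, and extend $\rho$ and $u$ to be homogeneous of degree $0$. Fix $s>0$. For $\theta\in S$, let $\E_\theta$ be the expectation for the probability measure on $B$ with density proportional to $e^{s\ip x\theta}$. The map $x\mapsto\rho(x)x$ takes $B$ onto $K$ with Jacobian $\rho^n$, so
\[
v_s(\theta)\defeq\frac1s\log\frac{L_K(s\theta)}{L(s)}=\frac1s\log\E_\theta e^{sF_\theta},
\qquad
F_\theta(x)\defeq\frac ns\log\rho(x)+u(x)\ip x\theta.
\]
By Jensen's inequality, $v_s(\theta)\geq f_s(\theta)\defeq\E_\theta F_\theta$. The average loss is
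\[
J(s)\defeq\int_S(v_s-f_s)\geq0.
\]
Write $\E\defeq\int_S\E_\theta\dif\theta$. The joint law of $(\theta,x)$ under $\E$ is invariant under simultaneous rotations. Hence $x/|x|$ is uniform on $S$ and independent of $\ip x\theta$. In particular, $\int_Sf_s=\frac ns\int_S\log\rho+\Lambda'(s)\int_Su$. Using Lemma \ref{NormalLemma}(i) and $|F_\theta|\leq(1+2n/s)|u|$, we find
\begin{equation}\label{fBounds}
\begin{gathered}
|v_s|,|f_s|\leq\Big(1+\frac{2n}s\Big)\delta,\qquad\|f_s\|\leq\Big(1+\frac{2n}s\Big)\|u\|,\\
-\int_Sf_s\leq\Big(\frac{n-1}2+C\delta+\frac Cs\Big)\|u\|^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{DecompLemma}
There is $\kappa_n>0$ such that if $\kappa\defeq\delta+1/s\leq\kappa_n$, then $J(s)\geq(n+1)\|u\|^2$, and there is a Lipschitz function $g:S\to\R$ with
\[
\|\nabla g\|^2+\kappa^{-1}\|u-g\|^2\leq CJ(s).
\]
\end{lemma}

We construct $g$ with the Hopf--Lax semigroup, a standard tool for functional inequalities since Bobkov--Gentil--Ledoux \cite{BGL}. Below, $\dist$ is the geodesic distance on $S$.

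\begin{claim}\label{HopfLax}
Let $\tau>0$, and let $\phi,v:S\to\R$ be continuous with $v(\theta)\geq\phi(\zeta)-\dist(\theta,\zeta)^2/(2\tau)$ for all $\theta,\zeta\in S$. There is a Lipschitz function $g$ with $\phi\leq g\leq v$ and $\|\nabla g\|^2\leq\frac2\tau\int_S(v-\phi)$.
\end{claim}
\begin{proof}
The function $Q_t(\theta)\defeq\max_\zeta\{\phi(\zeta)-\dist(\theta,\zeta)^2/(2t)\}$ is locally Lipschitz on $(0,\infty)\times S$, and $\phi\leq Q_t\leq v$ for $t\leq\tau$. Since $(a+b)^2/(t+h)\leq a^2/t+b^2/h$, the triangle inequality gives
\[
Q_{t+h}(\theta)\geq Q_t(\zeta)-\dist(\theta,\zeta)^2/(2h).
\]
At a point of differentiability, take $\zeta=\exp_\theta(h\nabla Q_t(\theta))$ and let $h\downarrow0$. This gives $\partial_tQ_t\geq\frac12|\nabla Q_t|^2$ almost everywhere. Thus $\int_0^\tau\|\nabla Q_t\|^2\dif t\leq2\int_S(v-\phi)$, and $g=Q_t$ works for some $t\in(0,\tau]$.
\end{proof}

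\begin{proof}[Proof of Lemma \ref{DecompLemma}]
We may assume $s\geq2n$, and we drop $s$ from the notation $v_s,f_s,J(s)$. Under $\E_\theta$, the variable $t=1-\ip x\theta$ has density proportional to $t^{(n-1)/2}e^{-st}(2-t)_+^{(n-1)/2}$ on $(0,\infty)$. The last factor is non-increasing, so the moments of $t$ are at most those of the Gamma distribution obtained by omitting it. If $x^\perp$ is the component of $x$ orthogonal to $\theta$, then $|x^\perp|^2\leq2t$. Hence
\begin{equation}\label{concentration}
\E_\theta(1-\ip x\theta)^2\leq C/s^2,\qquad\E_\theta|x^\perp|^2\leq C/s.
\end{equation}

\textit{Step 1: construction of $g$.} For $\theta,\zeta\in S$, a change of measure and Jensen's inequality give
\[
v(\theta)=\frac1s\log\E_\zeta\exp\big(sF_\zeta(x)+s\rho(x)\ip x{\theta-\zeta}\big)\geq f(\zeta)+\ip{\E_\zeta[\rho(x)x]}{\theta-\zeta}.
\]
Write $\E_\zeta[\rho(x)x]=\alpha(\zeta)\zeta+\beta(\zeta)$ with $\beta(\zeta)\perp\zeta$. Then $\alpha\leq1+\delta$. With $x^\perp$ now taken relative to $\zeta$, we have $\E_\zeta x^\perp=0$, so $\beta(\zeta)=\E_\zeta[u(x)x^\perp]$. By \eqref{concentration}, $|\beta(\zeta)|^2\leq Cs^{-1}\E_\zeta u^2$. Since $\ip\zeta{\theta-\zeta}=-|\theta-\zeta|^2/2$, Young's inequality yields
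\[
v(\theta)\geq\phi(\zeta)-\frac{1+\delta+s^{-1/2}}2\,|\theta-\zeta|^2,\qquad\phi\defeq f-\frac{\sqrt s}2|\beta|^2.
\]
Here $0\leq f-\phi\leq C\delta^2$ and $\int_S(f-\phi)\leq Cs^{-1/2}\|u\|^2$. As $|\theta-\zeta|\leq\dist(\theta,\zeta)$, Claim \ref{HopfLax} provides $g$ with $\phi\leq g\leq v$ and
\begin{equation}\label{gGrad}
\|\nabla g\|^2\leq(2+C\sqrt\kappa)J+C\sqrt\kappa\,\|u\|^2.
\end{equation}
Both $f$ and $g$ lie between $\phi$ and $v$, and $v-\phi\leq C\delta$ by \eqref{fBounds}. Therefore
\begin{equation}\label{fg}
\|f-g\|^2\leq C\delta\int_S(v-\phi)\leq C\kappa(J+\|u\|^2).
\end{equation}

\textit{Step 2: $f$ is close to $u$.} Fix $\theta$, and let $X\defeq s(F_\theta-f(\theta))$ and $\lambda\defeq1/(1+4\delta s)$. Then $\E_\theta X=0$ and $|\lambda X|\leq1$. Since $\lambda\leq1$ and $e^t\geq1+t+t^2/3$ on $[-1,1]$,
\[
s(v-f)(\theta)=\log\E_\theta e^X\geq\frac1\lambda\log\E_\theta e^{\lambda X}\geq\frac1\lambda\log\Big(1+\frac{\lambda^2}3\E_\theta X^2\Big)\geq\frac\lambda6\E_\theta X^2.
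\]
Integration in $\theta$ gives $\E(F_\theta(x)-f(\theta))^2\leq24\kappa J$. Next, $|F_\theta-u|\leq|u|(2n/s+1-\ip x\theta)$, so independence and \eqref{concentration} give $\E(F_\theta-u)^2\leq C\|u\|^2/s^2$. Thus
\begin{equation}\label{uf}
\E(u(x)-f(\theta))^2\leq C\kappa(J+\|u\|^2).
\end{equation}

Consider the Markov operator $T\psi(\theta)\defeq\E_\theta\psi(x/|x|)$ on $L^2(S)$. Its kernel is a constant multiple of $\int_0^1r^{n-1}e^{rs\ip\zeta\theta}\dif r$, a power series in $\ip\zeta\theta$ with positive coefficients. So $T$ is self-adjoint with $0\leq T\leq I$, and hence $(I-T)^2\leq I-T^2$. Consequently,
\begin{align*}
\E(u(x)-f(\theta))^2&=\|u\|^2-\|Tu\|^2+\|Tu-f\|^2\\
&\geq\|u-Tu\|^2+\|Tu-f\|^2\geq\tfrac12\|u-f\|^2.
\end{align*}
With \eqref{fg} and \eqref{uf}, this shows
\begin{equation}\label{ug}
\|u-g\|^2\leq C\kappa(J+\|u\|^2).
\end{equation}

\textit{Step 3: the spectral gap.} On harmonics of degree $k\geq3$, the eigenvalue $k(k+n-2)$ of $-\Delta_S$ is at least $3(n+1)$. By Lemma \ref{NormalLemma}(i), \eqref{gGrad} and \eqref{ug},
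\[
\|u\|\leq\|\Pi u\|+\|u-g\|+\frac{\|\nabla g\|}{\sqrt{3(n+1)}}\leq\sqrt{\frac{2J}{3(n+1)}}+C\kappa^{1/4}\big(\sqrt J+\|u\|\big).
\]
For small $\kappa$ this gives $(n+1)\|u\|^2\leq J$. Inserting it into \eqref{gGrad} and \eqref{ug} completes the proof.
\end{proof}

\subsection{\texorpdfstring{Bodies near the ball: large $p$}{Bodies near the ball: large p}}\label{largeSection}

\begin{proof}[Proof of Proposition \ref{LocalProp} for $p\geq P_n$]
The threshold $P_n\geq1$ is chosen below. Let $\gamma_p$ be the law of $r=s/p$ under $\nu_p$. Its density is proportional to $r^{n-1}e^{-\Lambda(pr)/p}$. For $p\geq1$ we have $\Lambda(r)\leq\Lambda(pr)/p\leq r$. By \eqref{Lbounds}, the density is therefore at most $Cr^{n-1}e^{-cr}$, and it converges to $r^{n-1}e^{-r}/(n-1)!$ as $p\to\infty$. The limit law $\gamma_\infty$ has first moment $n$ and second moment $n(n+1)$. By \eqref{ratio},
\[
\frac{\M_p(K)}{\M_p(B)}=\int_0^\infty\int_Se^{-rv_{pr}(\theta)}\dif\theta\dif\gamma_p(r).
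\]

Write $v=v_{pr}$, $f=f_{pr}$ and $\bar r\defeq r+2n/p$. By \eqref{fBounds}, $|rv|,|rf|\leq\delta\bar r$. Convexity of the exponential and Taylor's formula give
\[
e^{-rv}\leq e^{-rf}-e^{-rv}r(v-f)\leq1-rf+\tfrac12(rf)^2e^{\delta\bar r}-re^{-\delta\bar r}(v-f).
\]
Integrating over $S$ and using \eqref{fBounds} again,
\[
\int_Se^{-rv}\leq1+N(r)\|u\|^2-re^{-\delta\bar r}J(pr),\qquad N(r)\defeq\Big(\frac{n-1}2+C\delta\Big)r+\frac Cp+\frac{\bar r^2}2e^{\delta\bar r}.
\]
As $p\to\infty$ and $\delta\to0$, dominated convergence gives $\int N\dif\gamma_p\to\frac{n(n-1)}2+\frac{n(n+1)}2=n^2$. Fix $R=R(n)>1$ with $\int_{1/R}^Rr\dif\gamma_\infty>n-\frac14$. Choose $P_n$ large and $\delta_n$ small so that, for $p\geq P_n$ and $\delta\leq\delta_n$,
\[
\int N\dif\gamma_p\leq n^2+\tfrac14,\qquad\int_{1/R}^Rre^{-\delta\bar r}\dif\gamma_p\geq n-\tfrac14,\qquad\delta+\frac Rp\leq\kappa_n.
\]
Let $s$ minimize the continuous function $J$ on $[p/R,pR]$. Lemma \ref{DecompLemma} applies at $s$. Since $J\geq0$ everywhere,
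\[
1-\frac{\M_p(K)}{\M_p(B)}\geq\big(n-\tfrac14\big)J(s)-\big(n^2+\tfrac14\big)\|u\|^2\geq\frac{3n-2}{4(n+1)}J(s)\geq\frac{J(s)}3.
\]
Finally $\kappa^{-1}\geq(\delta+R/p)^{-1}\geq c\min\{1+p,1/\delta\}$, so the function $g$ of Lemma \ref{DecompLemma} is as required.
\end{proof}

\subsection{\texorpdfstring{Bodies near the ball: bounded $p$}{Bodies near the ball: bounded p}}\label{boundedSection}

\begin{proof}[Proof of Proposition \ref{LocalProp} for $p\leq P_n$]
We take $g=0$, so it suffices to prove the lower bound $c\|u\|^2$. We may decrease $\delta_n$, and in particular assume that \eqref{expdelta} applies. Let $u=\sum_ku_k$ be the expansion in spherical harmonics, and let $w(s)\defeq s^2(1+s)^ne^{\delta s}$.

For $|r-1|\leq\delta$, \eqref{bessel} and the bound $|a_0''(t)|\leq e^t$ give
\[
a_0(rs)-a_0(s)=\tfrac1ns^2L(s)(r-1)+O\big(s^2e^{(1+\delta)s}(r-1)^2\big).
\]
By \eqref{qMean} and \eqref{Lbounds},
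\begin{equation}\label{linearTerm}
\int_Sq(s\theta)\dif\theta=\frac{s^2}2\|u\|^2+O\big(\delta\|u\|^2w(s)\big).
\end{equation}

The integrand in \eqref{qPoint} and its $r$-derivative are $O(s^2e^{(1+\delta)s})$. Freezing it at $r=1$ therefore changes $q$ by $O(\|u\|^2w)$. By Lemma \ref{NormalLemma}(i), so does the subsequent replacement of $u$ by $u-\Pi u$. Thus $q=q_1+O(\|u\|^2w)$, where
\[
q_1(s\theta)\defeq\frac n{L(s)}\int_S(u-\Pi u)(\zeta)\,G(s\ip\zeta\theta)\dif\zeta=\sum_{k\geq3}\frac{na_k(s)}{L(s)}u_k(\theta).
\]
The integral formula shows that $|q_1|\leq C\|u\|w$. Hence
\begin{equation}\label{quadraticTerm}
|q|\leq C\|u\|w,\qquad\int_Sq(s\theta)^2\dif\theta\leq\Big(\frac{na_3}L\Big)^2\|u\|^2+C\delta\|u\|^2w^2.
\end{equation}

Next, $\log(1+q)\geq-C\delta\Lambda(s)$. For $s\leq1$ this follows from $|q|\leq C\delta s^2$. For $s\geq1$ it follows from $K\supset(1-\delta)B$, which gives $1+q\geq(1-\delta)^ne^{-\delta s}$. Since $p\leq P_n$, for small $\delta$ we get
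\[
\max\{1,(1+q)^{-2-1/p}\}\leq e^{C\delta\Lambda/p}\leq1+C\delta e^{\Lambda/(8p)}.
\]
By Taylor's formula,
\[
(1+q)^{-1/p}\leq1-\frac qp+\frac{1+p}{2p^2}\,q^2\big(1+C\delta e^{\Lambda/(8p)}\big).
\]
As $\sigma_p\leq C\sqrt p$, \eqref{moments} and \eqref{expdelta} give $\int w\dif\nu_p\leq Cp$ and $\int w^2e^{\Lambda/(8p)}\dif\nu_p\leq Cp^2$. Now \eqref{ratio}, \eqref{linearTerm}, \eqref{quadraticTerm} and Claim \ref{IdentityClaim} yield
\begin{align*}
1-\frac{\M_p(K)}{\M_p(B)}
&\geq\Big(\frac1{2p}\int s^2\dif\nu_p-\frac{1+p}{2p^2}\int\Big(\frac{na_3}L\Big)^2\dif\nu_p-C\delta\Big)\|u\|^2\\
&=\Big(\frac{n^2(1+p)}{2p^2}\int\frac{a_2^2-a_3^2}{L^2}\dif\nu_p-C\delta\Big)\|u\|^2.
\end{align*}
The last integrand is positive for $s>0$, and $a_k$ vanishes to order exactly $k$ at $0$. So the integrand is at least $cs^4$ on $(0,2\sigma_{P_n}]$. By \eqref{moments}, the integral is at least $c\sigma_p^4\geq cp^2$. The expression in parentheses is thus at least $c-C\delta$, which is at least $c/2$ for small $\delta_n$.
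\end{proof}

\subsection{Continuous Steiner symmetrization}\label{steinerSection}

For $p=\infty$, monotonicity along \eqref{KtDef} is due to Campi--Gronchi \cite{CG} for symmetric bodies and to Meyer--Reisner \cite{MeR} in general. Related results for finite $p$ are in Mastrantonis--Rubinstein \cite{MR} and Guo--Wang \cite{GW}, and the case $t=0$ of Lemma \ref{SteinerLemma} is the main step of \cite{M}. We follow the idea of Meyer--Reisner of matching the proportions in which a hyperplane cuts the two extreme polars.

We need a theorem of Ball \cite[Theorem 5]{ball}. The form below, without evenness, is the case $q=1$ of the inequality in \cite[\S2.5]{M}, applied to the restrictions of $W$ to three rays.

\begin{theorem}\label{BallThm}
If $W:\R^k\to(0,\infty)$ is log-concave, then $y\mapsto\big(\int_0^\infty W(ry)\dif r\big)^{-1}$ is convex.
\end{theorem}

We also record an elementary fact. Let $E$ be bounded with $|E|>0$, and let $H$ be the convex hull of the support of $\mathbf 1_E\dif x$. For $a>0$,
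\begin{equation}\label{finiteness}
\int_{\R^n}e^{a(\ip xy-h_{p,E}(y))}\dif y<\infty\quad\Longleftrightarrow\quad x\in\inter H.
\end{equation}
Indeed, $h_{p,E}(ry)/r$ tends to the support function $h_H(y)$ as $r\to\infty$. So for $x\in\inter H$ the convex function $h_{p,E}-\ip x\cdot$ tends to infinity along every ray, and hence grows at least linearly. For other $x$, use $h_{p,E}\leq h_H$ and $|(H-x)^\circ|=\infty$.

\begin{proof}[Proof of Lemma \ref{SteinerLemma}]
Let $V_*\defeq\inf_x\int L_{K-x}^{-1/p}\dif z$. This infimum is the same for $K_{-1}$, the reflection of $K$. We must show that $\int L_{K_t-x}^{-1/p}\dif z\geq V_*$ for $|t|<1$ and all $x$. By \eqref{finiteness} we may assume $x\in\inter K_t$. Translating $K$ only translates each $K_t$, so we may also assume
\[
0\in\inter\Omega,\qquad m(0)=0,\qquad x=\tau e_n,\quad\tau\in I\defeq(-\ell(0),\ell(0)).
\]
For $t'\in[-1,1]$ and $\tau'\in I$, let $V^\pm(t',\tau')\in(0,\infty)$ be the integral of $L_{K_{t'}-\tau'e_n}^{-1/p}$ over $\{\pm z_n>0\}$. Then $V^\pm(t',\tau')=\int_0^\infty W(\pm r(1,t',\tau'))\dif r$, where
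\[
W(y_1,y_2,y_3)\defeq\int_{\R^{n-1}}\Big(\int_{K_0}e^{\ip\xi\eta+y_1x_n+y_2m(\xi)-y_3}\frac{\dif\xi\dif x_n}{|K|}\Big)^{-1/p}\dif\eta.
\]
The function $W$ is finite because $0\in\inter K_0$. The inner integral is log-convex in $(\eta,y)$, so $W$ is log-concave by Pr\'ekopa's theorem on marginals. By Theorem \ref{BallThm}, $1/V^+$ and $1/V^-$ are convex on $[-1,1]\times I$.

Let $i=\pm1$. The function $V^+(i,\cdot)$ is continuous and strictly increasing on $I$, and $V^-(i,\cdot)$ is continuous and strictly decreasing. Their sum tends to infinity at both ends of $I$, by \eqref{finiteness} and Fatou's lemma. Hence $R_i\defeq V^+(i,\cdot)/V^-(i,\cdot)$ is an increasing homeomorphism from $I$ onto $(0,\infty)$. By the intermediate value theorem there is $\gamma>0$ such that the points $\tau_i\defeq R_i^{-1}(\gamma)$ satisfy $\frac{1-t}2\tau_{-1}+\frac{1+t}2\tau_1=\tau$. At both $(-1,\tau_{-1})$ and $(1,\tau_1)$ we have
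\[
V^+\geq\frac\gamma{1+\gamma}V_*,\qquad V^-\geq\frac1{1+\gamma}V_*.
\]
By convexity of $1/V^\pm$, these inequalities also hold at $(t,\tau)$. Adding them proves the lemma.
\end{proof}

\subsection{From measurable sets to convex bodies}\label{convexSection}

The body $K$ in Lemma \ref{ConvexLemma} will be a sublevel set of a convex function that represents the first variation of $\M_p$ at $E$.

\begin{proof}[Proof of Lemma \ref{ConvexLemma}]
Assume $|E|=1$. The function $x\mapsto\M_p(E-x)=\int e^{\ip xy-h_{p,E}(y)}\dif y$ is lower semicontinuous, and by \eqref{finiteness} it attains its minimum in $\inter H$. Translate $E$ so that the minimum is at $0$, and write $h=h_{p,E}$. The gradient vanishes there, so the probability measure $\dif\mu\defeq e^{-h}\dif y/\M_p(E)$ has barycenter $0$. Let
\[
\Phi(x)\defeq\int e^{p\ip xy-ph(y)}\dif\mu(y),\qquad\text{so that}\quad\int_E\Phi=1.
\]
By \eqref{finiteness}, $\Phi$ is finite exactly on $U\defeq(1+1/p)\inter H$. It is continuous and strictly convex on $U$, and lower semicontinuous on $\R^n$. Thus the sets $Z_a\defeq\{\Phi\leq a\}$ are compact and convex, and $|Z_a|$ increases continuously from $0$ to $|U|>1$. Fix $a$ with $|Z_a|=1$ and let $K\defeq Z_a$. Then
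\begin{equation}\label{bathtub}
1-\int_K\Phi=\int_{E\triangle K}|\Phi-a|\geq0.
\end{equation}

For any convex body $Z$ and any $x$, two applications of Jensen's inequality give
\begin{equation}\label{twoJensen}
\frac{\M_p(Z-x)}{|Z|\M_p(E)}=\int e^{h(y)-h_{p,Z}(y)+\ip xy}\dif\mu\geq\exp\int(h-h_{p,Z})\dif\mu\geq\Big(\frac1{|Z|}\int_Z\Phi\Big)^{-1/p}.
\end{equation}
Let $\e\defeq D_p(E)<1$. Taking $Z=K$ and using \eqref{bathtub} gives $D_p(K)\leq\e$, and $D_p(K)\geq0$ by Theorem \ref{OldThm}. Combining \eqref{twoJensen} with Theorem \ref{OldThm} for $Z$ gives
\begin{equation}\label{growth}
\int_Z\Phi\geq(1-\e)^p|Z|^{p+1}\qquad\text{for every convex body }Z.
\end{equation}

If $64n\e\geq1$, the bound on $|E\triangle K|$ is trivial. Otherwise, take any $\alpha$ with $8\sqrt{n\e}<\alpha<1$, and put $a'\defeq a+p\alpha/(8n)$. We claim that $|Z_{a'}|\leq1+\alpha$. If not, then $|Z_b|=1+\alpha$ for some $b\in(a,a')$. Since $(1-\e)(1+\alpha)\geq1+\alpha/2\geq e^{\alpha/4}$, \eqref{bathtub} and \eqref{growth} give
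\[
b\alpha\geq\int_{Z_b}\Phi-\int_K\Phi\geq(1+\alpha)e^{p\alpha/4}-1\geq\alpha\Big(1+\frac p4\Big).
\]
Let $x_0$ minimize $\Phi$. Then $\Phi(x_0)\leq1$, so $b-\Phi(x_0)\geq p/4$. By convexity, $K$ contains $x_0+\lambda(Z_b-x_0)$, where
\[
\lambda\defeq\frac{a-\Phi(x_0)}{b-\Phi(x_0)}\geq1-\frac\alpha{2n}.
\]
Hence $1=|K|\geq(1-\alpha/2)(1+\alpha)>1$. This contradiction proves the claim.

Finally, by \eqref{bathtub} and \eqref{growth},
\[
\frac{p\alpha}{8n}\,|E\setminus Z_{a'}|\leq1-(1-\e)^p\leq2p\e,
\]
so $|E\setminus Z_{a'}|\leq\alpha/4$. Therefore $|E\triangle K|=2|E\setminus K|\leq2(\alpha+\alpha/4)\leq3\alpha$. Let $\alpha\downarrow8\sqrt{n\e}$.
\end{proof}

\subsection{Optimality}\label{exampleSection}

For a symmetric convex body $K$, the function $x\mapsto\M_p(K-x)$ is even and convex. Hence $D_p(K)=1-\M_p(K)/\M_p(B)$, and $D_p(K)\to D_\infty(K)$ as $p\to\infty$ by dominated convergence.

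\begin{lemma}\label{UpperLemma}
Let $K$ be symmetric and normalized, with $\|u\|_{C^2(S)}$ smaller than a suitable constant depending on $n$. Then:
\begin{itemize}
\item[(i)] $D_p(K)\leq C(1+p)\|u\|^2$ if $(1+p)\delta\leq c_1$;
\item[(ii)] $D_p(K)\leq C(\|u\|^2+\|\nabla u\|^2)$ for all $p\in(0,\infty]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $na_0'=sL$ and $\Lambda'<1$, we have $|a_0(rs)-a_0(s)|\leq Cs^2e^{\delta s}L(s)|r-1|$ for $|r-1|\leq\delta$. Insert $(1+q)^{-1/p}\geq1-q/p$ into \eqref{ratio}. By \eqref{qMean}, \eqref{expdelta} and \eqref{moments},
\[
D_p(K)\leq\frac Cp\|u\|^2\int s^2e^{\delta s}\dif\nu_p\leq C\frac{\sigma_p^2}p\|u\|^2\leq C(1+p)\|u\|^2.
\]

(ii) By (i) and a limit, it suffices to treat $1\leq p<\infty$. The Minkowski average of all rotations of $K$ is $RB$, where $R\defeq\int_Sh_K\geq1$ by Urysohn's inequality. By the Pr\'ekopa--Leindler inequality, $Z\mapsto\log\int_Ze^{\ip xz}\dif x$ is concave under Minkowski combinations. Hence
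\[
\int_S\Big(\log\int_Ke^{s\ip x\theta}\dif x\Big)\dif\theta\leq\log\int_{RB}e^{sx_1}\dif x.
\]
Jensen's inequality on each sphere now gives $\M_p(K)\geq R^{-n(1+1/p)}\M_p(RB)$. As $\M_p(RB)=\M_p(B)$, it follows that $D_p(K)\leq2n(R-1)$. Since $u$ is small in $C^2$, for all $\theta,\zeta\in S$,
\[
\rho(\zeta)\ip\zeta\theta\leq\rho(\zeta)-\tfrac13|\zeta-\theta|^2\leq\rho(\theta)+2|\nabla u(\theta)||\zeta-\theta|-\tfrac16|\zeta-\theta|^2.
\]
Thus $h_K\leq\rho+6|\nabla u|^2$ on $S$. Since $\int_S\rho\leq1$, we get $R-1\leq6\|\nabla u\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SharpProp}]
Fix a smooth function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$. For small $t$, consider the functions
\[
\varphi_1(\theta)\defeq\sum_{i=1}^n\theta_i^4,\qquad
\varphi_2(\theta)\defeq\sum_{i=1}^n\chi\Big(\frac{1-\theta_i^2}t\Big),\qquad
\varphi_3(\theta)\defeq\sum_{i=1}^n\frac{\log(t+1-\theta_i^2)}{\log t}
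\]
on $S$, the last one only for $n=3$. Each is bounded by $C$ and has oscillation at least $c$. Using $|\nabla\theta_i^2|^2\leq4(1-\theta_i^2)$, we find $\|t\varphi_j\|_{C^2}\leq C$ and
\[
\|\varphi_2\|^2\leq Ct^{\frac{n-1}2},\qquad\|\nabla\varphi_2\|^2\leq Ct^{\frac{n-3}2},\qquad\|\varphi_3\|^2+\|\nabla\varphi_3\|^2\leq\frac C{\log(1/t)}.
\]
For a small fixed $\eta=\eta(n)>0$, let $K^{(j)}$ have radial function $\lambda(1+\eta t\varphi_j)$, with $\lambda$ chosen so that $|K^{(j)}|=|B|$. Then $|\lambda-1|\leq C\eta t\|\varphi_j\|$. The body $K^{(j)}$ is $C^2$-close to $B$, hence convex, and it has the symmetries of the cube, hence it is symmetric and normalized. It satisfies
\[
ct\leq\delta\leq Ct,\qquad\|u\|\leq Ct\|\varphi_j\|,\qquad\|\nabla u\|\leq Ct\|\nabla\varphi_j\|.
\]
For $j=1$ also $\int_S|u|\geq ct$, because $\varphi_1$ is a fixed non-constant function. By Lemma \ref{NormalLemma}(iii), $A(K^{(1)})$ and all the $d(K^{(j)})$ are comparable to $t$.

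By Lemma \ref{UpperLemma}(ii), $D_p(K^{(1)})\leq Ct^2$, so we take $K=K^{(1)}$. The same estimate gives $D_p(K^{(j)})\leq C\omega_\infty(t)$ for $j=1$ if $n=2$, for $j=3$ if $n=3$, and for $j=2$ if $n\geq4$. If $(1+p)t$ is below a small constant, Lemma \ref{UpperLemma}(i) gives in addition $D_p(K^{(2)})\leq C(1+p)t^{(n+3)/2}$. Otherwise $\omega_\infty(t)\leq C\omega_p(t)$, because $\omega_\infty(t)\leq t^{(n+1)/2}$. In either case one of the $K^{(j)}$ serves as $K'$.
\end{proof}

\subsection{Finishing the proofs}\label{finishSection}

It is enough to prove the two inequalities for finite $p$. Indeed, $h_{p,E}\leq h_{\infty,E}$ gives $\M_\infty(E-x)\leq\M_p(E-x)$, while $\M_p(B)\to\M_\infty(B)$. Hence $D_\infty(E)\geq\limsup_{p\to\infty}D_p(E)$. Moreover $\omega_p\to\omega_\infty$, and the constants do not depend on $p$.

\begin{proof}[Proof of Theorem \ref{MainB}]
Let $\e\defeq D_p(K)$. If $\delta(K)=0$, then $K$ is an ellipsoid and $\e=d(K)=0$.

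Suppose next that $0<\delta(K)\leq\delta_n$. We may assume that $K$ is normalized. Proposition \ref{LocalProp} provides $g$ with
\begin{equation}\label{final}
\|u\|^2+\|g\|^2+\|\nabla g\|^2+\min\{1+p,1/\delta\}\|u-g\|^2\leq C\e.
\end{equation}
By Lemma \ref{NormalLemma}(ii), $|u|\geq\delta/2$ on a cap of radius $c\sqrt\delta$. So one of $|u-g|$ and $|g|$ is at least $\delta/4$ on a set of measure at least $c\delta^{(n-1)/2}$.

If it is $|u-g|$, then \eqref{final} gives
\[
\e\geq c\min\big\{(1+p)\delta^{\frac{n+3}2},\delta^{\frac{n+1}2}\big\}\geq c\,\omega_p(\delta).
\]
If it is $|g|$, then $\|g\|_{L^k(S)}^2\geq c\delta^{2+(n-1)/k}$ for all $k\in[2,\infty]$. For $n=2$, the embedding $H^1(S)\subset L^\infty(S)$ gives $\e\geq c\delta^2$. For $n\geq3$ we use the Sobolev inequality \cite{beckner}
\[
\|g\|_{L^k(S)}^2\leq\|g\|^2+\frac{k-2}{n-1}\|\nabla g\|^2,\qquad2\leq k<\infty,\quad(n-3)k\leq2(n-1).
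\]
Take $k=2+\log(1/\delta)$ if $n=3$, and $k=2(n-1)/(n-3)$ if $n\geq4$. In every dimension we obtain $\e\geq c\,\omega_\infty(\delta)$. We have shown that
\begin{equation}\label{localBM}
D_p(K)\geq c\,\omega_p(\delta(K))\qquad\text{if }\delta(K)\leq\delta_n.
\end{equation}
Since $d(K)\leq3\delta$, and $\omega_p$ is increasing with $\omega_p(3t)\leq C\omega_p(t)$, the theorem holds for these bodies.

Finally, suppose $\delta(K)>\delta_n$. Some sequence of iterated Steiner symmetrals of $K$ converges to a ball \cite[Theorem 9.1]{gruber}, so finitely many symmetrizations bring $\delta$ below $\delta_n$. Join consecutive symmetrals by the paths \eqref{KtDef}. By continuity of $\delta$, some body $K'$ on the resulting path has $\delta(K')=\delta_n$. By Lemma \ref{SteinerLemma} and \eqref{localBM},
\begin{equation}\label{far}
D_p(K)\geq D_p(K')\geq c\min\big\{\delta_n^{\frac{n+3}2},\omega_\infty(\delta_n)\big\}.
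\end{equation}
The right-hand side depends only on $n$, and $\omega_p(d(K))\leq\omega_\infty(n-1)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}]
For a convex body $K$ we have $A(K)^2\leq CD_p(K)$. If $\delta(K)\leq\delta_n$, this follows from \eqref{final} and Lemma \ref{NormalLemma}(iii). Otherwise it follows from \eqref{far} and $A(K)\leq2$.

If $E$ is bounded, take $K$ from Lemma \ref{ConvexLemma}. Then
\[
A(E)\leq A(K)+\frac{|E\triangle K|}{|E|}\leq C\sqrt{D_p(E)}.
\]
For general $E$, let $E_R\defeq E\cap RB$. Since $E_R\subset E$,
\[
\M_p(E-x)\leq(|E|/|E_R|)^{1+1/p}\M_p(E_R-x)
\]
for all $x$, so $D_p(E)\geq\limsup_{R\to\infty}D_p(E_R)$. Dilating the competing ellipsoids to volume $|E|$ shows that $A(E)\leq\liminf_{R\to\infty}A(E_R)$. This proves the inequality.

If $D_p(E)=0$, then $A(E)=0$, so $|E\triangle\El_j|\to0$ for some ellipsoids $\El_j$ of volume $|E|$. As in the proof of Lemma \ref{NormalLemma}(iii), they stay in a bounded set. A subsequence therefore converges to an ellipsoid, which agrees with $E$ up to a null set. The converse follows from affine invariance and $D_p(B)=0$.
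\end{proof}

\end{document}
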